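\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\vs}{\bm s}
\newcommand{\vt}{\bm t}
\newcommand{\val}{\bm\alpha}
\newcommand{\vbe}{\bm\beta}
\newcommand{\vo}{\bm\omega}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of Voronin universality\\ in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

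\begin{abstract}
We give a short proof of all cases of Andersson's universality theorem in $\C^n$
for the multiple Hurwitz zeta-function with rational or transcendental
parameters. We deduce it from the classical universality theorems in one
variable by shifting one variable at a time.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Universality in one variable}

Let $D=\{s\in\C: 1/2<\Re(s)<1\}$ and write $\|g\|_K=\max_K|g|$. Voronin
\cite{Voronin} discovered that the vertical shifts of the Riemann zeta-function
approximate every zero-free analytic function on a small disc in $D$. We use two
classical extensions of his theorem.

\begin{thmA}
Let $\Phi_1,\ldots,\Phi_h$ be either
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item the $L$-functions of distinct Dirichlet characters to one modulus, or
\item with $h=1$, the continuation of
$\sum_{k\ge0}e^{2\pi i\lambda k}(k+\beta)^{-s}$, where $0<\lambda\le1$ and
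$0<\beta<1$ is transcendental.
\end{enumerate}
Let $K\subset D$ be compact with connected complement, let $F_1,\ldots,F_h$ be
continuous and zero-free on $K$ and analytic in its interior, and let
$\varepsilon>0$. Then the set of $t\ge0$ with
$\max_l\|\Phi_l(\cdot+it)-F_l\|_K<\varepsilon$ has positive lower density.
\end{thmA}

Case (a) is the joint universality theorem of Voronin, Gonek and Bagchi, see
\cite{Bagchi2} and \cite[Theorem 1.10]{Steuding}. Case (b) is due to Gonek
\cite{Gonek} and Bagchi \cite{Bagchi} for $\lambda=1$, and to Laurin\v cikas
\cite{Lau} otherwise, see also \cite[Chapter 6]{LG}.

\subsection{Universality in \texorpdfstring{$\C^n$}{Cn}}

For positive parameters $\val=(\alpha_1,\ldots,\alpha_n)$, the multiple Hurwitz
zeta-function
\[
 \zeta_n(\vs;\val)=\sum_{0\le k_1<\cdots<k_n}\ \prod_{j=1}^n(k_j+\alpha_j)^{-s_j}
 \qquad(\sigma_j:=\Re(s_j)>1)
\]
continues meromorphically to $\C^n$, see \cite{AET,AI}. Matsumoto
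\cite{Matsumoto} raised the problem of universality for multiple zeta-functions.
Nakamura \cite{Nakamura} obtained universality in the last variable with the
others fixed, and Andersson \cite{A} obtained it in all variables at once.

\subsection{Main result}

Recall that on a Runge domain every holomorphic function is a locally uniform
limit of polynomials.

\begin{thm}[Andersson]\label{main}
Let $n\ge2$ and let each of $\alpha_1,\ldots,\alpha_n>0$ be rational or
transcendental. Let $f$ be holomorphic on a Runge domain $E\subseteq D^n$ and let
$K\subset E$ be compact. Assume at least one of the following.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item One of $\alpha_{n-1},\alpha_n$ is transcendental.
\item $\sigma_{n-1}+\sigma_n>3/2$ for all $\vs\in K$.
\item One of $\alpha_{n-1},\alpha_n$ is rational with denominator $d$, and there
is a non-principal character $\chi$, of modulus coprime to $d$, such that
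$L(s,\chi\psi)$ satisfies the Riemann hypothesis for every $\psi\bmod d$.
\end{enumerate}
Then for every $\varepsilon>0$,
\[
 \liminf_{T\to\infty}\frac1{T^n}\meas\Bigl\{\vt\in[0,T]^n:
 \max_{\vs\in K}|\zeta_n(\vs+i\vt;\val)-f(\vs)|<\varepsilon\Bigr\}>0 .
\]
\end{thm}

This is \cite[Theorem 1]{A}, except that (iii) is stated there only for
$\alpha_n$. The proof in \cite{A} is the only earlier one that we know. It has
twenty-eight lemmas, and it uses zero-density estimates, primes in almost all
short intervals, counts of smooth numbers, two versions of Pechersky's
rearrangement theorem and Mellin--Barnes integrals. Our proof has seven lemmas.
It uses Theorem~A and textbook tools, and no result of \cite{A}. Three changes
account for most of the saving.
\begin{enumerate}
\item We twist each variable by one fixed character and afterwards only
\emph{shift} it, whereas in \cite{A} the twist is redefined on more and more
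primes. So Theorem~A applies as it stands, and the estimate for the twisted sums
(Lemma~\ref{tail}) need not be uniform in the twist.
\item The twisted sums depend continuously on each twist separately, apart from
one explicit term. So the closure of their set of values is invariant under
certain exact operations, and no errors have to be carried through a recursion.
\item We pass from one good twist to a set of positive measure one variable at a
time. Lemmas \ref{support} and \ref{tame} thereby replace Lemmas 8 and 21--31 of
\cite{A}.
\end{enumerate}

Several ideas are Andersson's. From \cite{A} we take the twists by characters of
coprime moduli, the form of Lemma~\ref{tail} and its reduction to single and
double sums, the plan of building a polynomial from one variable steps with
large targets, and the conditioning on small primes in case (iii). The device of
applying universality on many translates of a set, used for Lemma~\ref{one}, is
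from his later paper \cite{A2}. The division into a limit theorem and a statement
about its support is Bagchi's method \cite{Bagchi}.

\section{Preliminaries in one variable}

Fix a closed rectangle $\M\subset D$. If $\alpha>0$ is rational, let $G$ be the
multiplicative group of positive rationals, which is free abelian on the primes.
If $\alpha>0$ is transcendental, let $G$ be the multiplicative group generated by
the positive numbers $k+\alpha$, $k\in\Z$, which is free abelian on these
numbers. The character group $\Omega(\alpha)$ of $G$ is a countable product of
circles, and we give it the Haar probability measure. The functions
$\omega\mapsto\omega(x)$, $x\in G$, are orthonormal. By the Kronecker--Weyl
theorem the characters
\[
 e_t(x)=x^{-it},\qquad 0\le t\le T,
\]
become equidistributed in $\Omega(\alpha)$ as $T\to\infty$.

\begin{defn}
A character $a\in\Omega(\alpha)$ is \emph{basic of modulus} $q\ge2$ in the
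following two cases.
\begin{enumerate}[nosep]
\item $\alpha$ is transcendental and $a(k+\alpha)=e^{2\pi ik/q}$.
\item $\alpha=c/d$ in lowest terms, $(q,d)=1$, and for some non-principal
$\chi\bmod q$ we have $a(p)=\chi(p)$ for primes $p\nmid q$ and $a(p)=1$ for
primes $p\mid q$.
\end{enumerate}
In the first case we always call $a$ \emph{tame}. In the second case we do so if
$L(s,\chi\psi)\neq0$ for $\Re(s)>1/2$ and all $\psi\bmod d$.
\end{defn}

The following form of Theorem A is proved in Section~\ref{s:one}.

\begin{lem}\label{one}
There is a constant $A=A(\alpha,\M)\ge0$ with the following property. Let $a$ be
basic or trivial, and let $\Phi$ be the continuation of
$\sum_{k\ge0}a(k+\alpha)(k+\alpha)^{-s}$. Let $F$ be continuous on $\M$ and
analytic in its interior, with $|F|>A$ on $\M$. Then for every non-empty open
$V\subset\Omega(\alpha)$ and every $\varepsilon>0$, the set of $t\ge0$ with
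\[
 ae_t\in V\qquad\text{and}\qquad\|\Phi(\cdot+it)-F\|_\M<\varepsilon
\]
has positive lower density.
\end{lem}

\section{Outline of the proof for two variables}

This section is only motivation. Twist the coefficients of $\zeta_2$ by
characters $\omega_1,\omega_2$. Call the resulting double series $Z_2$, and the
two single series $L_1(s_1)$ and $L_2(s_2)$. If $\omega_1,\omega_2$ are shifts of
basic characters, the single series have very small tails. It follows that $Z_2$
is continuous in $\omega_1$, and that $Z_2-L_1L_2$ is continuous in $\omega_2$.
Yet by Lemma~\ref{one} an arbitrarily small change of $\omega_j$ can add a
prescribed function $b_j$ to $L_j$. Now add $b_1$ to $L_1$, add $b_2$ to $L_2$,
subtract $b_1$ and subtract $b_2$. The net change in $Z_2$ is
\[
 (L_1+b_1)b_2-L_1b_2=b_1(s_1)b_2(s_2),
\]
so by repetition we can add any polynomial. It remains to replace the two twists
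by random ones. The twist replaced first is handled by the same continuity. Only
the twist replaced last requires one of (i)--(iii).

\section{The proof of Theorem \ref{main}}

Choose $\M$ so that $K$ lies in the interior of $\M^n$, and let
$A=\max_jA(\alpha_j,\M)$. Let $\Omega=\prod_j\Omega(\alpha_j)$. For
$\vo\in\Omega$, $\vs\in\C^n$ and integers $0\le u\le v$ put
\[
 x_j(k)=\frac{\omega_j(k+\alpha_j)}{(k+\alpha_j)^{s_j}},\qquad
 Z_{j,m}(u,v)=\sum_{u\le k_j<\cdots<k_m<v}x_j(k_j)\cdots x_m(k_m),
\]
with $Z_{j,j-1}=1$, and abbreviate
\[
 Z_m^N=Z_{1,m}(0,N),\qquad L_j^N=Z_{j,j}(0,N).
\]
These are functions of $\vs$, and we display $\vo$ only when needed. Sorting the
terms by the number of indices below $k$, or by the value of $k_j$, gives
\begin{align}
 Z_m^N&=\sum_{j=0}^mZ_j^k\,Z_{j+1,m}(k,N) &&(0\le k\le N),\label{split}\\
 Z_m^N&=\sum_{0\le k<N}Z_{j-1}^k\,x_j(k)\,Z_{j+1,m}(k+1,N)
   &&(1\le j\le m).\label{middle}
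\end{align}
For $m=j$ we rewrite \eqref{middle} as
\begin{equation}\label{last}
 Z_j^N-Z_{j-1}^NL_j^N=-\sum_{0\le k<N}\bigl(Z_{j-1}^N-Z_{j-1}^k\bigr)x_j(k).
\end{equation}

Fix basic characters $a_j\in\Omega(\alpha_j)$ with pairwise coprime moduli $q_j$.
In case (iii) we start from the given $\chi$, and the remaining moduli may be
distinct large primes. The hypothesis of the theorem then gives
\begin{equation}\label{hyp}
 \text{$a_{n-1}$ is tame, or $a_n$ is tame, or (ii) holds.}
\end{equation}
We call $\omega_j$ \emph{quiet} if $\omega_j=a_je_\tau$ for some $\tau\in\R$, and
we call $\vo$ quiet if all its coordinates are. The next four lemmas are proved
in Sections \ref{s:tail}--\ref{s:support}.

\begin{lem}\label{tail}
If $j\le m$ and $\omega_j,\ldots,\omega_m$ are quiet, then
$Z_{j,m}(u,v)\ll(u+1)^{-1/2}$, uniformly for $0\le u\le v$ and for $\vs$ in a
compact subset of $D^n$. The constant may depend on $\vo$.
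\end{lem}

For quiet $\vo$ this and \eqref{split} give
\begin{equation}\label{cauchy}
 Z_m^k\ll1,\qquad Z_m^N-Z_m^k\ll(k+1)^{-1/2}\qquad(0\le k\le N).
\end{equation}
So $Z_m^N(\vo)$, and likewise $L_j^N(\omega_j)$, converges locally uniformly on
$D^n$ as $N\to\infty$. We denote the limits by $Z_m(\vo)$ and $L_j(\omega_j)$.

\begin{lem}[Fundamental lemma]\label{fund}
For every polynomial $f_0$ in $n$ variables and every $\varepsilon>0$ there is a
quiet $\vo^*$ such that $\|Z_n(\vo^*)-f_0\|_{\M^n}<\varepsilon$ and
$|L_n(\omega_n^*)|>A$ on $\M$.
\end{lem}

\begin{lem}[Limit theorem]\label{limit}
Let $n\ge1$ and let $K$ be any compact subset of $D^n$. Then $Z_n^N$ converges in
$L^2(\Omega;C(K))$ to a limit $Z_n$. If $\vt$ is uniformly distributed in
$[0,T]^n$ and $e_{\vt}=(e_{t_1},\ldots,e_{t_n})$, then as $T\to\infty$ the pair
$(e_{\vt},\zeta_n(\cdot+i\vt;\val))$ converges in law on $\Omega\times C(K)$ to
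$(\vo,Z_n(\vo))$, where $\vo$ is Haar distributed.\footnote{By Lemma~\ref{EM},
$K+i\vt$ can meet a pole only if some $t_j$ is $O(1)$. Such $\vt$ have proportion
$O(1/T)$ and are ignored.}
\end{lem}

The quiet points form a null set, so the two meanings of $Z_n(\vo)$ do not
conflict. The case $n=1$ of the lemma defines $L_j(\omega_j)$ for almost all
$\omega_j$.

\begin{lem}\label{support}
Assume \eqref{hyp}. Let $\vo^*$ be quiet, with $|L_n(\omega_n^*)|>A$ on $\M$.
Then for every $\varepsilon>0$ the set of $\vo\in\Omega$ with
$\|Z_n(\vo)-Z_n(\vo^*)\|_K<\varepsilon$ has positive measure.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a polynomial $f_0$ with $\|f-f_0\|_K<\varepsilon/3$. By Lemmas \ref{fund}
and \ref{support}, both with $\varepsilon/3$, the random function $Z_n(\vo)$ lies
in the open set $\{g\in C(K):\|g-f\|_K<\varepsilon\}$ with positive probability.
By Lemma~\ref{limit} and the portmanteau theorem, the lower limit in
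Theorem~\ref{main} is at least this probability.
\end{proof}

\section{Proof of Lemma \ref{one}}\label{s:one}

We first show that in Theorem A, with $K=\M$, we may also require $ae_t\in V$.
The curve $e_t$ enters every non-empty open subset of the compact group
$\Omega(\alpha)$ at arbitrarily large times. So there are $t_1,\ldots,t_R\ge0$
such that the sets $e_{-t_r}V$ cover $\Omega(\alpha)$ and the rectangles
$\M+it_r$ are disjoint. Apply Theorem~A on the union of these rectangles, with
targets $F_l(s-it_r)$ on $\M+it_r$. For each $t$ that it provides, all the shifts
$t+t_r$ give the required approximation on $\M$, and at least one of them has
$ae_{t+t_r}\in V$. So the extra requirement leaves a set of lower density at
least $1/R$ times that of these $t$.

Now put
\[
 Q(s,\omega)=\sum_{-\alpha<k<0}\omega(k+\alpha)(k+\alpha)^{-s},\qquad
 A=\max_{\M\times\Omega(\alpha)}|Q|.
\]
If $a$ is trivial, let $q=1$ and $\chi=1$. We have
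\begin{equation}\label{decomp}
 \Phi(s+it)=\frac1h\sum_{l=1}^hH_l(s,ae_t)\,\Phi_l(s+it)-Q(s,ae_t),
\end{equation}
where the $\Phi_l$ are as in Theorem A, and the $H_l$ are continuous and
zero-free on $D\times\Omega(\alpha)$ and analytic in $s$. Indeed, for
transcendental $\alpha$ take case (b) with $\lambda=1/q$, with $\beta$ the
fractional part of $\alpha$, and $H_1=a(\beta)$. For $\alpha=c/d$, detect the
residue class $c\bmod d$ by the $h=\varphi(d)$ characters $\psi_l\bmod d$. This
gives \eqref{decomp} with
\[
 \Phi_l(s)=L(s,\chi\psi_l),\qquad
 H_l(s,\omega)=\overline{\psi_l(c)\omega(d)}\,d^s
 \prod_{p\mid q}\bigl(1-\psi_l(p)\omega(p)p^{-s}\bigr)^{-1},
\]
and the characters $\chi\psi_l\bmod qd$ are distinct because $(q,d)=1$.

Pick $\omega_0\in V$. The functions
$F_l=(F+Q(\cdot,\omega_0))/H_l(\cdot,\omega_0)$ are zero-free on $\M$. The right
side of \eqref{decomp} becomes $F$ if we replace $ae_t$ by $\omega_0$ and
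$\Phi_l(\cdot+it)$ by $F_l$. So the lemma follows from the first paragraph,
applied to these $F_l$ and a small neighbourhood of $\omega_0$ in $V$. \qed

\section{Proof of Lemma \ref{tail}}\label{s:tail}

Multiplying $\omega_l$ by $e_\tau$ only translates $s_l$, so we may assume that
$\omega_l=a_l$. By a \emph{$q$-block} we mean a sequence bounded by $1$ which has
a period $P$ dividing a power of $q$, and which has sum zero and at most $q$
non-zero terms in each period. Its sum over any interval is $O(1)$.

Let $a$ be basic of modulus $q$, and let $\delta>0$. On $0\le k\le w$ the
sequence $a(k+\alpha)$ is a sum of $O((w+1)^\delta)$ $q$-blocks. For
transcendental $\alpha$ it is itself a block. For $\alpha=c/d$ we have
\[
 a(k+\alpha)=\overline{a(d)}\sum_r\chi\Bigl(\frac{dk+c}r\Bigr),
\]
where $r$ runs over the divisors of powers of $q$, and $\chi$ vanishes at
non-integers. Since $(d,rq)=1$, the $r$th term is a block of period $rq$. Only
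the $O((w+1)^\delta)$ values $r\le dw+c$ contribute.

\smallskip\noindent\emph{The case $m=j$.} Partial summation gives
$Z_{j,j}(u,v)\ll(u+1)^{\delta-\sigma_j}$, which suffices.

\smallskip\noindent\emph{The case $m=j+1$.} Let $b$ be a $q_j$-block and $b'$ a
$q_{j+1}$-block. Their periods $P,P'$ are coprime. For intervals
$I,I'\subset[0,w]$ consider
\[
 S=\sum_{k\in I,\ k'\in I',\ k<k'}b(k)b'(k').
\]
Summing first over $k'$ gives $S\ll1+w/P$. Summing first over $k$ gives
$S=\sum_{k'\in I'}B(k')b'(k')$, where $B$ is bounded, is $P$-periodic on $I$, and
is constant on each side of $I$. In each of these three ranges, $Bb'$ has sum
zero over any $PP'$ consecutive integers, by the Chinese remainder theorem. What
is left over has $O(P)$ non-zero terms. Hence
$S\ll\min(P,1+w/P)\ll(w+1)^{1/2}$.

Let $S(y,w)$ be the sum of $a_j(k+\alpha_j)a_{j+1}(k'+\alpha_{j+1})$ over
$u\le k<k'<v$ with $k\le y$ and $k'\le w$. Splitting into blocks gives
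$S(y,w)\ll(w+1)^{1/2+2\delta}$. So for small $\delta$,
\[
 Z_{j,j+1}(u,v)=s_js_{j+1}\int_u^\infty\!\!\int_u^\infty
 \frac{S(y,w)\,dy\,dw}{(y+\alpha_j)^{s_j+1}(w+\alpha_{j+1})^{s_{j+1}+1}}
 \ll(u+1)^{-\sigma_j}.
\]

\noindent\emph{The case $m\ge j+2$.} By induction on $m-j$,
\[
 Z_{j,m}(u,v)=\sum_{u\le k<v}Z_{j,j}(u,k)\,x_{j+1}(k)\,Z_{j+2,m}(k+1,v)
 \ll(u+1)^{-1/2}\sum_{k\ge1}k^{-\sigma_{j+1}-1/2},
\]
and the last series converges. \qed

\section{Proof of the fundamental lemma, Lemma \ref{fund}}

Let $\cC$ be the closure in $C(\M^n)^{2n}$ of the set of tuples
$(L_1,\ldots,L_n,Z_1,\ldots,Z_n)$ that arise from quiet $\vo$, and let $Z_0=1$.
Let $F(s_j)$ be a polynomial with $|F|>A$ on $\M$. We claim that $\cC$ is mapped
into itself by the \emph{move}
\begin{equation}\label{move}
 (L_j,Z_j)\longmapsto\bigl(F,\ Z_j+Z_{j-1}(F-L_j)\bigr),
 \qquad\text{all other entries unchanged.}
\end{equation}
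The move is continuous, so it suffices to consider the tuple of a quiet $\vo$.
Fix all coordinates except the $j$th. The sum \eqref{middle} for $m>j$ and the
sum \eqref{last} both have the form $\sum_ky_kx_j(k)$, where $y_k$ does not
depend on $\omega_j$. By Lemma~\ref{tail} and \eqref{cauchy} we have
$y_k\ll(k+1)^{-1/2}$, uniformly in $N$ and $\vs\in\M^n$. Since
$\sum_k(k+1)^{-1/2-\sigma_j}$ converges uniformly, the limits $Z_m$ for $m>j$ and
$Z_j-Z_{j-1}L_j$ depend continuously on the quiet character $\omega_j$. The
entries $Z_m$ for $m<j$ and $L_m$ for $m\ne j$ do not depend on it at all. By
Lemma~\ref{one} with $a=a_j$, there are quiet characters $\omega_j'\to\omega_j$
with $L_j(\omega_j')\to F$. Their tuples converge to the result of the move,
which proves the claim.

Let $C=A+2$. After $n$ moves we have a tuple in $\cC$ with $L_1=\cdots=L_n=C$.
Let $b_j(s_j)$ be polynomials with $\|b_j\|_\M\le1$. Let $U_j$ be the move that
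takes $L_j$ from $C$ to $C+b_j$, and let $U_j^{-1}$ be the move back. They add
$Z_{j-1}b_j$ and $-Z_{j-1}b_j$ to $Z_j$. Define sequences of moves, read from
left to right, by
\[
 W_1=U_1,\qquad W_j=W_{j-1}\,U_j\,W_{j-1}^{-1}\,U_j^{-1}.
\]
In $W_n$ the moves $U_j$ and $U_j^{-1}$ alternate for each $j$, beginning with
$U_j$ and ending with $U_j^{-1}$. So $W_n$ can be carried out, and it returns
every $L_j$ to $C$. As with commutators of elementary matrices, $W_j$ adds
$b_1\cdots b_j$ to $Z_j$ and changes no other $Z_m$. This follows by induction,
since the net change in $Z_j$ is
\[
 (Z_{j-1}+b_1\cdots b_{j-1})b_j-Z_{j-1}b_j=b_1\cdots b_j.
\]

Every polynomial is a finite sum of such products $b_1\cdots b_n$. We can
therefore add any polynomial to $Z_n$ while staying in $\cC$ and keeping $L_n=C$.
Now $f_0-Z_n$ is a uniform limit on $\M^n$ of entire functions, and hence of
polynomials. As $\cC$ is closed, it contains a tuple with $Z_n=f_0$ and $L_n=C$.
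Any quiet $\vo^*$ whose tuple is close enough to this one proves the lemma. \qed

\section{Proof of the limit theorem, Lemma \ref{limit}}

We estimate the tail of the series by the Euler--Maclaurin method of
\cite{AET,AI}. Write $\vbe+Y=(\beta_1+Y,\ldots,\beta_m+Y)$.

\begin{lem}\label{EM}
Fix $m\ge1$, $\vbe\in(0,\infty)^m$, $B\ge1$ and $\eta>0$. Let $T$ be large and
$Y=\lceil T^{1+\eta}\rceil$. Then $\zeta_m(\vs;\vbe+Y)$ is holomorphic where all
$\Im(s_j)>1$, and
\[
 \zeta_m(\vs;\vbe+Y)\ll T^{-m}\,Y^{m-\sigma_1-\cdots-\sigma_m}
 \qquad(|\sigma_j|\le B,\quad T/B\le\Im(s_j)\le BT).
\]
\end{lem}

\begin{proof}
Fix $\gamma\in\R$ and a large integer $R$. Apply the Euler--Maclaurin formula to
the Hurwitz zeta-function, and expand the powers of $x+\gamma$ by Taylor's
formula. For large $x$, $|\Re(s)|\le B+1$ and $\Im(s)>1$ this gives
\begin{equation}\label{EMf}
 \zeta(s,x+\gamma)=\sum_{r=0}^{R-1}c_r(s)x^{1-s-r}
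 +O\bigl(|s|^Rx^{1-\Re(s)-R}\bigr),
\end{equation}
where $(s-1)c_r(s)$ is a polynomial of degree at most $r$. For $m=1$ take $x=Y$,
$\gamma=\beta_1$ and $R\ge1/\eta$. For $m\ge2$ apply \eqref{EMf} to the sum over
$k_m$, with $x=k_{m-1}+\beta_{m-1}+Y$ and $\gamma=1+\beta_m-\beta_{m-1}$. With
$\vbe'=(\beta_1,\ldots,\beta_{m-1})$ we get
\begin{multline*}
 \zeta_m(\vs;\vbe+Y)=\sum_{r=0}^{R-1}c_r(s_m)\,
 \zeta_{m-1}(s_1,\ldots,s_{m-2},s_{m-1}+s_m+r-1;\vbe'+Y)\\
 +O\bigl(|s_m|^R\,Y^{m-R-\sigma_1-\cdots-\sigma_m}\bigr).
\end{multline*}
For large $R$ the series of remainders converges absolutely and locally uniformly
in the region $|\sigma_j|<B+1$, $\Im(s_j)>1$. So the formula continues
analytically from $\sigma_j>1$ to that region. The lemma follows by induction on
$m$, since $c_r(s_m)\ll T^{r-1}$, and $(T/Y)^R\le T^{-m}$ for $R\ge m/\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
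Let $K'\subset D^n$ be a compact neighbourhood of $K$, and choose $0<\eta<1/2$ so
that all $\sigma_j\ge1/2+\eta$ on $K'$. The mean value property gives
$\|g\|_K^2\ll\int_{K'}|g|^2$ for holomorphic $g$. So for a random holomorphic
function $g$,
\begin{equation}\label{sup}
 \EE\|g\|_K^2\ll\sup_{\vs\in K'}\EE|g(\vs)|^2 .
\end{equation}
By orthogonality on $\Omega$ we have $\EE|Z_n^{N'}-Z_n^N|^2\ll N^{-2\eta}$ on
$K'$ for $N'\ge N\ge1$. With \eqref{sup} this proves the first assertion.

Let $Y=\lceil T^{1+\eta}\rceil$ and fix $0<\delta<1$. We continue \eqref{split},
with $k=Y$ and $N=\infty$, analytically and apply Lemma~\ref{EM}. For $\vs\in K'$
and $\vt\in[\delta T,T]^n$ this gives
\[
 \zeta_n(\vs+i\vt;\val)=Z_n^Y(e_{\vt})
 +O\Bigl(T^{-1/4}\sum_{j<n}|Z_j^Y(e_{\vt})|\Bigr).
\]
The mean value theorem for Dirichlet polynomials \cite[Corollary 2]{MV} gives
\[
 \frac1T\int_0^T\Bigl|\sum_{0\le k<Y}y_k(k+\alpha_j)^{-it}\Bigr|^2dt
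 \ll\sum_{0\le k<Y}|y_k|^2\Bigl(1+\frac kT\Bigr)
 \ll\sum_{0\le k<Y}|y_k|^2(k+1)^{\eta}
\]
for any $y_k\in\C$. Use this in each variable in turn. It shows that the mean
square over $[0,T]^n$ of $Z_j^Y(e_{\vt})$ is $O(1)$, and that the mean square of
$Z_n^Y(e_{\vt})-Z_n^N(e_{\vt})$ is $O(N^{-\eta})$ for $1\le N\le Y$. Since
$\delta$ is arbitrary, \eqref{sup} and Chebyshev's inequality give
\[
 \lim_{N\to\infty}\limsup_{T\to\infty}\frac1{T^n}\meas\bigl\{\vt\in[0,T]^n:
 \|\zeta_n(\cdot+i\vt;\val)-Z_n^N(e_{\vt})\|_K>\varepsilon\bigr\}=0
\]
for every $\varepsilon>0$. For fixed $N$, the pair $(e_{\vt},Z_n^N(e_{\vt}))$
converges in law to $(\vo,Z_n^N(\vo))$ by the Kronecker--Weyl theorem. The latter
pair converges to $(\vo,Z_n(\vo))$ as $N\to\infty$. These three facts imply the
second assertion \cite[Theorem 3.2]{Bill}.
\end{proof}

\section{Proof of Lemma \ref{support}}\label{s:support}

Write $\EE_V$ for the mean over a set $V$ of positive Haar measure. Tameness is
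used only through the following lemma.

\begin{lem}\label{tame}
Let $a\in\Omega(\alpha)$ be tame and let $\omega^*=ae_\tau$. There are open
neighbourhoods $V_X$ of $\omega^*$, $X=2,3,\ldots$, such that
$\sup_{\omega\in V_X}|\omega(k+\alpha)-\omega^*(k+\alpha)|\to0$ as $X\to\infty$
for each $k\ge0$, and such that for each $\delta>0$,
\[
 \EE_{V_X}\Bigl|\sum_{0\le k<v}\omega(k+\alpha)\Bigr|^2\ll v^{1+\delta}
 \qquad\text{uniformly in $X$ and $v\ge1$.}
\]
\end{lem}

\begin{proof}
For transcendental $\alpha$, define $V_X$ by
$\sum_{0\le k<X}|\omega(k+\alpha)-\omega^*(k+\alpha)|<1/X$. The terms with
$k\ge X$ are orthonormal on $V_X$. The terms with $k<X$ contribute $O(\log2v)$,
since the partial sums of $e^{2\pi ik/q}(k+\alpha)^{-i\tau}$ have this bound by
partial summation.

For $\alpha=c/d$, let $\mathcal S$ be the set of positive integers with no prime
factor above $X$. Define $V_X$ by
\[
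 \sum_{l\in\mathcal S}|\omega(l)-\omega^*(l)|\,l^{-1/2}<1/X.
\]
The series converges uniformly, so $V_X$ is open. After detecting the class
$c\bmod d$ by characters $\psi\bmod d$, it suffices to bound the mean square of
$\sum_{m\le x}\psi(m)\omega(m)$. Write $m=rl$, where $l\in\mathcal S$ and $r$ has
no prime factor up to $X$. On $V_X$ the $\omega(r)$ are orthonormal and
independent of the $\omega(l)$. Hence
\[
 \EE_{V_X}\Bigl|\sum_{m\le x}\psi(m)\omega(m)\Bigr|^2
 \le\sum_{r\le x}\Bigl(|\Psi(x/r)|+\sqrt{x/r}\Bigr)^2,\qquad
 \Psi(y)=\sum_{l\le y,\ l\in\mathcal S}\psi(l)\omega^*(l).
\]
It remains to show that $\Psi(y)\ll y^{1/2+4\delta}$ for each small $\delta>0$,
uniformly in $X$. This is a known consequence of the Riemann hypothesis, compare
\cite[Proposition 5.1]{LS}, and we include the argument. We may assume that
$2\le X\le y$.

Let $|c_m|\le1$, $z\ge2$ and $0<|\theta|<1$. Suppose that $C(w)=\sum c_mm^{-w}$
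continues analytically to the rectangle $\theta\le\Re(w)\le2$, $|\Im(w)|\le z^2$.
Apply Perron's formula on the right edge and move the path to the other three
edges. This gives, with the maximum taken over the rectangle,
\begin{equation}\label{perron}
 \sum_{m\le z}c_m\ll_\theta1+(1+z^\theta\log z)\max|C(w)|.
\end{equation}
The series $g(s)=\sum_p\psi(p)\omega^*(p)p^{-s}$ differs from
$\log L(s+i\tau,\chi\psi)$ by a Dirichlet series that converges absolutely for
$\Re(s)>1/2$. The character $\chi\psi$ is non-principal and $a$ is tame, so $g$
is analytic there. Littlewood's bound for $\log L$ under the Riemann hypothesis
\cite[Theorem 5.19]{IK} gives $g(s)=o(\log|\Im(s)|)$ as $|\Im(s)|\to\infty$,
uniformly for $\Re(s)\ge1/2+\delta$. So \eqref{perron}, with $C(w)=g(s+w)$, $z=X$
and $\theta=-\delta$, gives
\[
 \sum_{p\le X}\psi(p)\omega^*(p)p^{-s}=o(\log y)
 \qquad(\Re(s)\ge1/2+2\delta,\quad|\Im(s)|\le y^2)
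\]
uniformly as $y\to\infty$. In this range the Euler product
$\prod_{p\le X}(1-\psi(p)\omega^*(p)p^{-s})^{-1}$ is therefore $O(y^\delta)$. Now
apply \eqref{perron} to this product, with $z=y$ and $\theta=1/2+2\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{support}]
Choose a compact neighbourhood $K'\subset\M^n$ of $K$ and $\eta>0$ such that on
$K'$ all $\sigma_j\ge1/2+\eta$, and $\sigma_{n-1}+\sigma_n\ge3/2+\eta$ if (ii)
holds. All estimates below are uniform in $N$ and $\vs\in K'$.

We make the coordinates of $\vo^*$ random one at a time. Suppose that the
coordinates with index in a set $J$ are independent and Haar distributed, and
that the others are those of $\vo^*$. For $j\notin J$, let $\Delta^N$ be the
change in $Z_n^N$ when $\omega_j^*$ is replaced by an independent $\omega_j$,
uniformly distributed in a set $V\subset\Omega(\alpha_j)$ of positive measure.
Write $\|\cdot\|_2$ for the root mean square over all random coordinates. We
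claim that in each of the following three situations, $V$ can be chosen to make
\begin{equation}\label{small}
 \limsup_{N\to\infty}\ \sup_{\vs\in K'}\|\Delta^N\|_2
\end{equation}
arbitrarily small. Note that
\[
 \rho(V)=\sum_{k\ge0}(k+1)^{-1-\eta}\sup_{\omega_j\in V}
 |\omega_j(k+\alpha_j)-\omega_j^*(k+\alpha_j)|
\]
is small whenever $V$ lies in a small neighbourhood of $\omega_j^*$.

\medskip\noindent(a) \emph{$j<n$ and $J=\{1,\ldots,j-1\}$.}
Use \eqref{middle} with $m=n$. Orthogonality gives $\|Z_{j-1}^k\|_2\ll1$, and
Lemma~\ref{tail} gives $Z_{j+1,n}(k+1,N)\ll(k+1)^{-1/2}$. So
$\|\Delta^N\|_2\ll\rho(V)$.

\medskip\noindent(b) \emph{$j=n$, and either $J=\{1,\ldots,n-2\}$, or
$J=\{1,\ldots,n-1\}$ and \textup{(ii)} holds.}
The difference $Z_{n-1}^N-Z_{n-1}^k$ is the part of the sum $Z_{n-1}^N$ with
$k_{n-1}\ge k$. In the first case its norm is $O((k+1)^{-1/2})$, by orthogonality
in $k_1,\ldots,k_{n-2}$ and Lemma~\ref{tail} for the sum over $k_{n-1}$. In the
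second case its norm is $O((k+1)^{1/2-\sigma_{n-1}})$, by orthogonality alone.
Both bounds are $O((k+1)^{\sigma_n-1-\eta})$, and $k=0$ gives
$\|Z_{n-1}^N\|_2\ll1$. By \eqref{last} and independence,
\[
 \|\Delta^N\|_2\ll\|L_n^N(\omega_n)-L_n^N(\omega_n^*)\|_2+\rho(V).
\]
Take a small $\delta>0$ and a small closed neighbourhood $W$ of $\omega_n^*$, and
put
\[
 V=\{\omega_n\in W:\|L_n(\omega_n)-L_n(\omega_n^*)\|_\M\le\delta\}.
\]
By Lemma~\ref{limit} in one variable and the portmanteau theorem for closed sets,
the measure of $V$ is at least the upper density of the $t\ge0$ with $e_t\in W$
and $\|\zeta(\cdot+it,\alpha_n)-L_n(\omega_n^*)\|_\M\le\delta$. This is positive
by Lemma~\ref{one} with trivial $a$. For this $V$ the quantity \eqref{small} is
$O(\delta+\rho(W))$.

\medskip\noindent(c) \emph{$a_j$ is tame and $J$ contains every index except $j$.}
Let $x_j^*(k)$ be the value of $x_j(k)$ at $\omega_j^*$. Orthogonality in the
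other variables gives
\[
 \|\Delta^N\|_2\ll\sup_I\Bigl\|\sum_{k\in I}
 \bigl(x_j(k)-x_j^*(k)\bigr)\Bigr\|_2,
\]
where $I$ runs over the finite intervals. Take $V=V_X$ from Lemma~\ref{tame}. By
that lemma with partial summation, and by Lemma~\ref{tail}, the terms with
$k\ge u\ge1$ contribute $O(u^{-\eta/2})$, uniformly in $X$ and $I$. For fixed $u$
the contribution of the terms with $k<u$ tends to zero as $X\to\infty$. This
proves the claim.

\medskip
By \eqref{hyp}, these steps suffice to treat all the coordinates. If $a_{n-1}$ is
tame, we treat $1,\ldots,n-2$ by (a), then $n$ by (b), and then $n-1$ by (c).
Otherwise we treat $1,\ldots,n-1$ by (a), and then $n$ by (b) or (c). Let
$V^{(j)}$ be the set chosen for the index $j$. Restricting the earlier
coordinates $l\in J$ to their sets $V^{(l)}$ multiplies $\|\Delta^N\|_2$ by at
most $\prod_{l\in J}\meas(V^{(l)})^{-1/2}$, and this factor is known before
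$V^{(j)}$ is chosen. So each of the $n$ differences can be made arbitrarily small
in mean square over $\mathcal V=\prod_jV^{(j)}$, in the sense of \eqref{small}.
Their sum is $Z_n^N(\vo)-Z_n^N(\vo^*)$. Applying \eqref{sup} and letting
$N\to\infty$, we obtain a set $\mathcal V$ of positive measure with
\[
 \EE_{\mathcal V}\|Z_n(\vo)-Z_n(\vo^*)\|_K^2<\varepsilon^2 ,
\]
and the lemma follows.
\end{proof}

\section{A remaining question}

Can conditions (i)--(iii) be dropped? They enter only when the last coordinate is
made random in the proof of Lemma~\ref{support}, since no quiet coordinate is
then left to supply the cancellation of Lemma~\ref{tail}. We do not know how to
carry out that step without them.

\end{document}
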